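\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\Amp}{\operatorname{Amp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}

\begin{document}

\title{A Lefschetz theorem for the ample cone\\ of general complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a projective variety of dimension $n$ over an algebraically closed field, let $H_1,\dots,H_c$ be very ample divisors on $X$ ($1\le c<n$), and let $L$ be a real divisor class. We prove the following form of the Lefschetz principle for ample cones. \emph{Theorem.} \textit{The class $L$ is ample on the intersection of general members of $|m_1H_1|,\dots,|m_cH_c|$ for all large $m_i$ if and only if $L^{\dim V-c}\cdot H_1\cdots H_c\cdot V>0$ for every subvariety $V$ of $X$ of dimension $>c$.} This determines the limits of the ample cones and of the cones of curves of general complete intersections. It also gives a Kodaira--Akizuki--Nakano vanishing theorem under purely numerical hypotheses, for line bundles which need not be nef or effective. The proof constructs sections whose degree in the coefficients of the equations is small, and then differentiates them.
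\end{abstract}

\section*{Introduction}

Let $Z$ be a smooth complete intersection of ample divisors in a complex projective manifold $X$, with $\dim Z\ge3$. By the Lefschetz hyperplane theorem, restriction identifies the N\'eron--Severi spaces $N^1(X)_\RR$ and $N^1(Z)_\RR$. The ample cone of $Z$ therefore lives in a space attached to $X$, and one would like to describe it in terms of $X$.

In some cases the two ample cones coincide. Koll\'ar proved this for anticanonical divisors in Fano manifolds \cite{Ko}, and further cases are due to Wi\'sniewski \cite{W} and Jow \cite{J}. Hassett, Lin and Wang \cite{HLW} showed that the cones differ in general, and Ottem \cite{O} showed that they may differ even when $Z$ is very general and of arbitrarily large degree. The difficulty is that the Nakai--Moishezon criterion involves all the subvarieties of $Z$, and most of these are not cut out on $Z$ by subvarieties of $X$.

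Here we solve the problem asymptotically in the degrees, for every $X$: the subvarieties which come from $X$ are the only ones that have to be tested. Let $X$ be a projective variety of dimension $n$, let $H_1,\dots,H_c$ be very ample divisors with $1\le c<n$, and put $d:=n-c$. A \emph{complete intersection of type $(m_1,\dots,m_c)$} is a $d$-dimensional subscheme $Z=\{f_1=\dots=f_c=0\}$ of $X$, with $f_i\in\Sym^{m_i}H^0(X,H_i)$. Write $\Amp_X(Z)$ for the cone of those classes in $N^1(X)_\RR$ whose restriction to $Z$ is ample. In the situation of the first paragraph this is the whole ample cone of $Z$. Finally, let $\Gamma$ be the set of classes $L\in N^1(X)_\RR$ such that
\begin{equation}\label{gamma}
L^{\dim V-c}\cdot H_1\cdots H_c\cdot V>0\quad\text{for every subvariety $V\subseteq X$ with $\dim V>c$.}
\end{equation}

\medskip
\noindent\textbf{Main Theorem.} \emph{With this notation, $\Gamma$ is an open convex cone with the following properties.}
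\begin{enumerate}
\item[i)] \emph{Every complete intersection $Z$ satisfies $\Amp_X(Z)\subseteq\Gamma$. Conversely, for every compact subset $K\subset\Gamma$ there is an $m_0$ such that $K\subset\Amp_X(Z)$ for the general $Z$ of type $(m_1,\dots,m_c)$, whenever all $m_i\ge m_0$.}
\item[ii)] \emph{The dual of $\Gamma$, which by {\rm i)} is the limit of the images in $N_1(X)_\RR$ of the cones of curves of these $Z$, is the closed convex cone spanned by the classes $L^{\dim V-c-1}\cdot H_1\cdots H_c\cdot V$, with $L\in\Gamma$ and $\dim V>c$.}
\item[iii)] \emph{Suppose that for every nef and non-ample class $L$ on $X$ one of the numbers in \eqref{gamma} vanishes. Then $\Amp_X(Z)=\Amp(X)$ for every $Z$. In the opposite case, $\Amp_X(Z)\ne\Amp(X)$ for the general $Z$ as soon as all $m_i$ are large.}
\item[iv)] \emph{If $X$ is smooth over $\mathbb C$ and $L$ is a line bundle satisfying \eqref{gamma}, then $H^q(X,\Omega^p_X\otimes L^{-1})=0$ for $p+q<d$.}
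\end{enumerate}
\medskip

Neither of the two conditions on $Z$ in the second half of i) can be dropped. On a product of projective spaces every effective class is a nonnegative combination of products of linear subspaces, so \eqref{gamma} is a finite system of inequalities. Take $X=\PP^1\times\PP^r$ with $r\ge2$, $c=1$ and $H_1=\OO(1,1)$. Then
$$\Gamma=\{(x,y)\;:\; y>0,\ rx+y>0\}.$$
A class with $x\le0$ is not ample on a hypersurface which contains a line $\PP^1\times\{p\}$. There are such hypersurfaces in every degree, and all hypersurfaces of degree $m_1<r$ are of this kind.

The cone $\Gamma$ can be far from the ample cone of $X$. For the threefolds cut out on $\PP^3\times\PP^3$ by three multiples of $\OO(1,1)$, the inequalities \eqref{gamma} reduce to $x+y>0$ and $x^2+8xy+y^2>0$. Their nef cones thus converge to the irrational cone spanned by $(\sqrt{15}-4,1)$ and $(1,\sqrt{15}-4)$. If $X$ is a complex abelian variety and all $H_i$ equal $H$, then $\Gamma$ is the G\aa rding cone of classes whose eigenvalues with respect to $H$ have positive elementary symmetric functions $\sigma_1,\dots,\sigma_d$. Indeed these inequalities are \eqref{gamma} for the linear sections of $X$. They imply the others, because the restriction of such a hermitian form to a subspace of codimension $j<d$ has $\sigma_1,\dots,\sigma_{d-j}>0$.

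In Section 1 we show that a divisor which is uniformly big on all the intersections $V\cap Z$ is almost nef on $Z$. The main point is that it has sections which depend polynomially, and with small degree, on sufficiently many coefficients of the equations of $Z$. We differentiate these sections along the twisted vertical vector fields of Clemens, Ein and Voisin (see \cite{E}, \cite{V}). Differentiation in the parameters of a family is a method of Ein--K\"uchle--Lazarsfeld \cite{EKL} and Siu \cite{Si}. In Section 2 we deduce the Main Theorem by lowering an ample class in small steps, alternating the result of Section 1 with Siu's bigness criterion. This scheme follows the way Faltings proves ampleness from his product theorem in \cite{F}.

The closest earlier result known to us is the following.

\medskip
\noindent\textbf{Theorem (Ottem \cite{O}).} \emph{Let $Z$ be a very general complex hypersurface of bidegree $(a,b)$ in $\PP^1\times\PP^r$, with $r\ge3$, $a\ge r+1$ and $b\ge2$. Then the nef cone of $Z$ is spanned by $\OO(1,0)$ and $\OO(-a,rb)$.}
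\medskip

For $a=b$ this is the closure of the cone $\Gamma$ found above. Ottem's theorem is exact in each degree, whereas ours describes the limit. On the other hand, the Main Theorem holds for every ambient variety, in every codimension and, apart from iv), in every characteristic.

We work over an algebraically closed field $k$. Varieties are reduced and irreducible, subvarieties are closed, and divisors are Cartier. \emph{General} means in a dense open set, and \emph{very general} means outside a countable union of proper closed subsets. For standard facts on nef and ample classes we refer to \cite{L}.

\section{A general result on curves in complete intersections}

In this section $k$ is uncountable. Put $A:=H_1+\dots+H_c$ and $\deg V:=A^{\dim V}\cdot V$. Fix positive integers $m_1,\dots,m_c$, and consider the vector spaces
$$S_i:=\Sym^{m_i}H^0(X,H_i),\qquad T:=S_1\times\dots\times S_c .$$
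For $f=(f_1,\dots,f_c)\in T$ let $Z_f\subseteq X$ be the zero scheme of $f$. For a subvariety $V\subseteq X$ put
$$V_f:=V\cap Z_f,\qquad \UU_V:=\{(x,f)\in V\times T\;:\;f(x)=0\}.$$
Thus $\UU_V$ is a vector bundle over $V$, and its fibre over $f\in T$ is $V_f$. Pull-backs of divisors will be denoted by the same letters. If $\dim V>c$ and $f$ is general, then by Bertini's theorem (\cite{Jo}, Th\'eor\`eme 6.3) the scheme $V\cap\{f_1=\dots=f_j=0\}$ is a variety of dimension $\dim V-j$, for each $j\le c$.

Let $M$ be a $\QQ$-divisor on a projective variety $Y$ of dimension $e$. We write $\vol(Y,M)\ge\gamma$ if
$$h^0(Y,NM)\ge\gamma N^e/e!-o(N^e)$$
as $N$ runs through the multiples of some positive integer. We begin with the first two algebraic Morse inequalities. The first one is Siu's criterion (\cite{L}, Theorem 2.2.15). We recall the proof, which is valid in any characteristic.

\begin{lemma}\label{morse}
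Let $F$ and $G$ be ample $\QQ$-divisors on a projective variety $Y$ of dimension $e\ge1$, and put $M:=F-G$. Then $\vol(Y,M)\ge F^e-eF^{e-1}\cdot G$, and for divisible $N$
$$h^1(Y,NM)\le (F^{e-1}\cdot G)\,\frac{N^e}{(e-1)!}+O(N^{e-1}).$$
\end{lemma}

\begin{proof}
After scaling, $F$ and $G$ are very ample. Take $E\in|G|$ and consider
$$0\to\OO_Y(NM)\to\OO_Y(NF)\to\OO_{NE}(NF)\to0 .$$
The last sheaf is filtered by the sheaves $\OO_E(NF-jG)$, $0\le j<N$, each of which embeds in $\OO_E(NF)$. Hence its space of sections has dimension at most $Nh^0(E,NF)$. Both claims now follow from Serre vanishing and asymptotic Riemann--Roch for $F$ on $Y$ and on $E$.
\end{proof}

The next lemma passes from one member of a linear system to the whole system.

\begin{lemma}\label{linear}
Let $M$ and $B$ be divisors on a projective variety $Y$. Let $W$ be a vector space of dimension $n+1$, with a linear map $W\to H^0(Y,B)$ whose image has no base points. Let $P\cong\PP^n$ be the space of lines in $W$, with hyperplane class $\zeta$, and let $\mathcal Y\subset Y\times P$ be the universal divisor, with fibres $Y_f$. Then for general $f\in W$ and all $p\ge1$,
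$$h^0(\mathcal Y,M+p\zeta)\ge\binom{p+n-1}{n}h^0(Y_f,M)-\binom{p+n-1}{n-1}h^1(Y,M).$$
\end{lemma}

\begin{proof}
Put $U_i:=H^i(Y,M-B)$ and $U'_i:=H^i(Y,M)$, of dimensions $u_i$ and $u'_i$. Let $\rho\le u'_1$ be the rank of the map $U_1\to U'_1$ given by a general $f\in W$. Then
$$h^0(Y_f,M)=u'_0-u_0+u_1-\rho .$$
Let $\Sigma=\bigoplus\Sigma_p$ be the homogeneous coordinate ring of $P$, and put $s_p:=\dim\Sigma_p$. The equation of $\mathcal Y$ defines a map of graded modules $\theta\colon U_1\otimes\Sigma(-1)\to U'_1\otimes\Sigma$ of rank $\rho$. The restriction sequence of $\mathcal Y$ and the K\"unneth formula give
$$h^0(\mathcal Y,M+p\zeta)=u'_0s_p-u_0s_{p-1}+\dim\ker\theta_p .$$
The image of $\theta$ is torsion-free of rank $\rho$, so a suitable coordinate projection embeds it in $\Sigma^{\oplus\rho}$. Therefore $\dim\ker\theta_p\ge u_1s_{p-1}-\rho s_p$, and
$$h^0(\mathcal Y,M+p\zeta)\ge(u'_0-u_0+u_1-\rho)s_{p-1}-\rho(s_p-s_{p-1}).$$
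This gives the stated inequality.
\end{proof}

\begin{corollary}\label{step}
Keep $Y$, $W$ and $\mathcal Y$ as in Lemma $\ref{linear}$. Assume that $\dim Y=e+1\ge2$ and that the general $Y_f$ is a variety. Let $M$ and $G$ be $\QQ$-divisors on $Y$ such that $G+M$ and $G-M$ are ample, and suppose that $\vol(Y_f,M)\ge\gamma$ for very general $f\in W$. If $t>0$ is rational and $t\gamma>n2^eG^{e+1}$, then
$$\vol(\mathcal Y,M+t\zeta)\ge t^{n-1}\bigl(t\gamma-n2^eG^{e+1}\bigr).$$
\end{corollary}

\begin{proof}
Put $F:=G+M$. Since $2G-F$ is ample, $F^e\cdot G\le2^eG^{e+1}$. Apply Lemma \ref{linear} to $NM$ and $p=tN$, with one very general $f$ for all $N$, and bound $h^1(Y,NM)$ by Lemma \ref{morse}. For divisible $N$ we obtain
$$h^0(\mathcal Y,N(M+t\zeta))\ge t^{n-1}\bigl(t\gamma-n2^eG^{e+1}\bigr)\frac{N^{e+n}}{e!\,n!}-o(N^{e+n}).$$
Now $\mathcal Y$ is a projective bundle over $Y$, hence a variety of dimension $e+n$, and $e!\,n!\le(e+n)!$.
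\end{proof}

We apply this to the $c$ equations, one after another. It is essential that the constant below depends neither on $V$ nor on the $m_i$.

\begin{lemma}\label{small}
For every integer $R\ge1$ and every $\eta>0$ there is a constant $\lambda$, depending only on $n,c,R,\eta$, with the following property. Let $D$ be a $\QQ$-divisor on $X$ with $RA\pm D$ ample, and let $V$ be a subvariety of dimension $>c$ such that
\begin{equation}\label{big}
\vol(V_f,D)\ge\eta\,m_1\cdots m_c\deg V\quad\text{for very general }f\in T .
\end{equation}
Let $u_0,\dots,u_n\in T$ be very general, let $W_i\subseteq S_i$ be the span of their $i$-th components, and put $W:=W_1\times\dots\times W_c$. Then $\UU_V|_W$ is a vector bundle over $V$, and for some $N>0$ it carries a nonzero section of $ND$ which on every fibre is a polynomial of degree at most $N\lambda\sum_i m_i^{-1}$.
\end{lemma}

\begin{proof}
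Each $W_i$ has dimension $n+1$ and no base points on $X$, which gives the first assertion. Since $u_0\in W$, the inequality \eqref{big} and the conclusion of Bertini's theorem hold for very general $f\in W$.

Let $P_i$ be the space of lines in $W_i$, with hyperplane class $\zeta_i$, and put $g_i:=\zeta_i/m_i$. For $0\le j\le c$ and very general $(f_1,\dots,f_j)\in W_1\times\dots\times W_j$, set
$$Y_j:=\{(x,[f_{j+1}],\dots,[f_c])\in V\times P_{j+1}\times\dots\times P_c\;:\;f_1(x)=\dots=f_c(x)=0\}.$$
For $j\ge1$ let $Y_j^+$ be defined in the same space by omitting the equation $f_j(x)=0$. These schemes are fibre products of $\PP^{n-1}$-bundles over varieties, so they are varieties, and $\dim Y_j^+\le n^2$. Moreover $Y_j$ is a very general member of the system $W_j$ on $Y_j^+$, and $Y_{j-1}$ is the universal divisor of this system.

Choose positive integers $\lambda_c,\lambda_{c-1},\dots,\lambda_1$, in this order, so that
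$$\lambda_j\eta\ge\eta+n2^{n^2}C_j,\qquad\text{where}\quad C_j:=2^c\Bigl(R+2\sum_{i>j}\lambda_i\Bigr)^{n^2},$$
and let $\lambda$ be the largest of them. Put
$$D_j:=D+\sum_{i>j}\lambda_ig_i,\qquad Q_j:=\frac{m_1\cdots m_c}{(m_{j+1}\cdots m_c)^n}\deg V .$$

\smallskip
\noindent\emph{Claim.} $\vol(Y_j,D_j)\ge\eta Q_j$ for $0\le j\le c$.
\smallskip

For $j=c$ this is \eqref{big}. Assume it for some $j\ge1$. Put $e:=\dim Y_j$ and $G:=RA+2\sum_{i>j}\lambda_ig_i$, so that $G\pm D_j$ is ample on $Y_j^+$. The class of $Y_j^+$ in $V\times P_{j+1}\times\dots\times P_c$ is
$$\frac{m_1\cdots m_c}{m_j}\,H_1\cdots H_{j-1}\prod_{i>j}(H_i+g_i).$$
A monomial of top degree in $A$, the $H_i$ and the $g_i$ vanishes unless it contains each $g_i$ with $i>j$ exactly $n$ times. In that case its value is at most $(m_{j+1}\cdots m_c)^{-n}\deg V$, because $A-H_i$ is nef. Summing the coefficients, we find
$$G^{e+1}\cdot Y_j^+\le C_jQ_j/m_j .$$
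Corollary \ref{step}, with $t=\lambda_j/m_j$, now yields
$$\vol(Y_{j-1},D_{j-1})\ge\Bigl(\frac{\lambda_j}{m_j}\Bigr)^{n-1}\bigl(\lambda_j\eta-n2^eC_j\bigr)\frac{Q_j}{m_j}\ge\eta\,\frac{Q_j}{m_j^n}=\eta Q_{j-1}.$$
The claim follows by descending induction.

In particular some multiple $ND_0=ND+\sum_i(N\lambda_i/m_i)\zeta_i$ has a nonzero section on $Y_0$. Such a section is the same as a section of $ND$ on $\UU_V|_W$ which on each fibre is multihomogeneous of degree $N\lambda_i/m_i$ in $f_i$.
\end{proof}

To make use of this section we need two elementary facts. The first one extends it to the remaining parameters.

\begin{lemma}\label{extend}
Let $M$ be a divisor on a subvariety $V\subseteq X$. There is a dense affine open set $T^\circ\subseteq T$ such that, for every closed subscheme $W^\circ\subseteq T^\circ$, every section of $M$ on $\UU_V|_{W^\circ}$ extends to $\UU_V|_{T^\circ}$.
\end{lemma}

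\begin{proof}
Over a dense affine open set the proper map $\UU_V\to T$ is flat. There the direct image of $\OO(M)$ is computed, after any base change, as the kernel of one map $K^0\to K^1$ of vector bundles (\cite{M}, \S5). Shrink the open set so that this map has constant rank. Its kernel then commutes with base change, and the lemma follows because $T^\circ$ is affine.
\end{proof}

The second one says that a derivative with respect to the equations costs only one copy of $A$, whatever the degrees $m_i$ are.

\begin{lemma}\label{diff}
Let $M$ be a divisor on $V$, let $T^\circ\subseteq T$ be open, and let $\sigma$ be a section of $M$ on $\UU_V|_{T^\circ}$. Let $f\in T^\circ$, $x\in V_f$, and $w\in T$ with $w(x)=0$. If $t\mapsto\sigma(x,f+tw)$ has finite order $\mu$ at $t=0$, then $M+\mu A$ has a section on $V_f$ which does not vanish at $x$.
\end{lemma}

\begin{proof}
Let $\mathcal K\subset T\otimes\OO_X$ be the subbundle whose total space is $\UU_X$. We first check that $\mathcal K(A)$ is globally generated. An element of $S_i$ vanishing at $x$ is a sum of products $g\ell'$, with $\ell'\in H^0(X,H_i)$ and $\ell'(x)=0$. Choose $\ell\in H^0(X,H_i)$ with $\ell(x)\ne0$. Then $g\ell'\otimes\ell-g\ell\otimes\ell'$ is a section of $\mathcal K(H_i)$ whose value at $x$ is $g\ell'\otimes\ell(x)$. It remains to multiply by a section of $A-H_i$ which does not vanish at $x$.

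So there is a section $\xi$ of $\mathcal K(A)$ whose value at $x$ is $w$, in a suitable trivialization. On an open set where $\OO(A)$ has a generator $\alpha$, write $\xi=\xi_\alpha\otimes\alpha$. The formula $(y,t)\mapsto(y,f+t\xi_\alpha(y))$ maps the corresponding open part of $V_f\times\operatorname{Spec}k[t]/(t^{\mu+1})$ to $\UU_V|_{T^\circ}$. Expand
$$\sigma(y,f+t\xi_\alpha(y))=\sum_{j=0}^{\mu}\sigma_{j,\alpha}(y)\,t^j .$$
Multiplying $\alpha$ by a unit $u$ multiplies $\sigma_{j,\alpha}$ by $u^{-j}$. Hence the local sections $\sigma_{\mu,\alpha}\otimes\alpha^{\mu}$ glue to a section of $M+\mu A$ on $V_f$. By the definition of $\mu$ it is nonzero at $x$.
\end{proof}

We can now prove the result announced in the introduction.

\begin{theorem}\label{nef}
Let $R,\eta,\lambda$ be as in Lemma $\ref{small}$. Let $D$ be a $\QQ$-divisor on $X$ with $RA\pm D$ ample, and assume that \eqref{big} holds for each subvariety $V\subseteq X$ of dimension $>c$. Put $\varepsilon:=\lambda\sum_im_i^{-1}$. Then $D+\varepsilon A$ is nef on $Z_f$ for very general $f\in T$.
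\end{theorem}

\begin{proof}
By the theory of the Hilbert scheme, the pairs $(f,C)$ with $C$ an integral curve in $Z_f$ are parametrized by countably many varieties $S$. Each comes with a map $\varphi\colon S\to T$ and a flat family $\mathcal C\subset X\times S$ of integral curves $C_s\subseteq Z_{\varphi(s)}$. A very general $f$ lies in the image of $\varphi$ only if $\varphi$ is dominant. The numerical class of $C_s$ does not depend on $s$. So we may fix one family with $\varphi$ dominant, and it suffices to find one $s\in S$ with $(D+\varepsilon A)\cdot C_s\ge0$.

The total space $\mathcal C$ is irreducible. Let $V$ be the closure of its image in $X$. The general $V_f$ contains a curve, so $\dim V>c$. For each $N$ such that $ND$ is integral, let $T_N\subseteq T$ be the open set attached to $V$ and $ND$ by Lemma \ref{extend}. Choose $u_0,\dots,u_n\in T$ very general, and define $W$ as in Lemma \ref{small}.

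\smallskip
\noindent\emph{Claim.} For every $N$, the curves $C_s$ with $\varphi(s)\in W\cap T_N$ sweep out a dense subset of $V$.
\smallskip

The image of $\mathcal C|_{\varphi^{-1}(T_N)}$ in $V\times T$ contains a dense open subset $I$ of its closure. The set $I$ is irreducible and dominates both $V$ and $T$. Hence for general $x\in V$ the fibre $I_x\subseteq T$ is nonempty, locally closed and of codimension at most $n$. It therefore meets the affine span $\Lambda_u$ of a general $u=(u_0,\dots,u_n)\in T^{n+1}$. Thus the constructible set
$$\{(x,u)\in V\times T^{n+1}\;:\;I_x\cap\Lambda_u\neq\varnothing\}$$
is dense, and its fibre over a general $u$ is dense in $V$. Since $\Lambda_u\subseteq W$ and there are only countably many $N$, the claim follows.

Let $N$ and the section $\sigma$ of $ND$ on $\UU_V|_W$ be given by Lemma \ref{small}. For $x$ in a dense open subset of $V$, the restriction of $\sigma$ to the fibre over $x$ is a nonzero polynomial of degree at most $N\varepsilon$. By the claim we can choose such an $x$, and $s\in S$, with $x\in C_s$ and $f:=\varphi(s)\in W\cap T_N$. There is a $w\in W$ with $w(x)=0$ for which the polynomial $t\mapsto\sigma(x,f+tw)$ is not zero. Its order $\mu$ at $t=0$ is at most $N\varepsilon$.

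Restrict $\sigma$ to $\UU_V|_{W\cap T_N}$ and extend it to $\UU_V|_{T_N}$ by Lemma \ref{extend}. This does not change $\mu$, because the line $f+tw$ lies in $W$. By Lemma \ref{diff}, $ND+\mu A$ has a section on $V_f$ which does not vanish at $x$. As $x\in C_s\subseteq V_f$, we get $(ND+\mu A)\cdot C_s\ge0$, and so $(D+\varepsilon A)\cdot C_s\ge0$.
\end{proof}

\section{Ampleness of the classes in $\Gamma$}

The Main Theorem will be derived from the following statement.

\begin{theorem}\label{ample}
For every $L\in\Gamma$ there is an $m_0$ such that, if all $m_i\ge m_0$, then $L$ is ample on $Z_f$ for general $f\in T$.
\end{theorem}

Ampleness is an open condition in proper families (\cite{L}, Theorem 1.2.17). This applies to real classes as well, since a class in $\Amp_X(Z_f)$ is a positive combination of rational classes in $\Amp_X(Z_f)$. Thus a class which is ample on one $Z_f$ is ample on the general one of the same type.

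We may assume that $k$ is uncountable. Indeed, over an algebraically closed extension of $k$ every subvariety is algebraically equivalent to a nonzero effective cycle defined over $k$, so \eqref{gamma} is preserved. The conclusion, that a certain open subset of $T$ is nonempty, descends to $k$.

For a subvariety $V$ of dimension $a+c$, with $a\ge1$, and real classes $B_1,\dots,B_a$, we write
$$\langle B_1\cdots B_a\rangle_V:=B_1\cdots B_a\cdot H_1\cdots H_c\cdot V .$$
For general $f$ we have $B_1\cdots B_a\cdot V_f=m_1\cdots m_c\langle B_1\cdots B_a\rangle_V$. Fix $\kappa\ge1$ such that all $\kappa H_i-A$ are nef. Then $\deg V\le\kappa^c\langle A^a\rangle_V$. Let $\Gamma_0$ be the set of classes $L$ with $\langle L^a\rangle_V\ge0$ for all such $V$.

\begin{lemma}\label{easy}
Let $V$ be a subvariety of dimension $a+c$, with $a\ge1$.
\begin{enumerate}
\item[\rm i)] If $t_jA\pm B_j$ is nef for $j=1,\dots,a$, then $|\langle B_1\cdots B_a\rangle_V|\le t_1\cdots t_a\langle A^a\rangle_V$.
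\item[\rm ii)] If $L\in\Gamma_0$ and $B$ is an ample real class, then $L+B\in\Gamma_0$. Moreover, for $t>0$,
$$\langle(L+tA)^a\rangle_V\ge t\,\langle(L+tA)^{a-1}A\rangle_V\ge t^a\langle A^a\rangle_V .$$
\end{enumerate}
\end{lemma}

\begin{proof}
For i), write $B_j$ as the difference of the nef classes $(t_jA\pm B_j)/2$, whose sum is $t_jA$, and expand. For ii), the class $B^j\cdot V$ is represented by an effective real cycle, so $\langle L^{a-j}B^j\rangle_V\ge0$ for $0\le j\le a$. All the assertions follow from the binomial formula.
\end{proof}

We first prove the theorem up to an arbitrarily small ample class.

\begin{lemma}\label{almost}
Let $L\in\Gamma_0$ and let $B$ be an ample real class. If all $m_i$ are large enough, then $L+B$ is ample on the general $Z_f$.
\end{lemma}

\begin{proof}
By Lemma \ref{easy}, ii), we may move a small ample part of $B$ into $L$ and assume that $L$ is a $\QQ$-divisor. We may also assume that $B=\beta A$, with $\beta\in(0,1]$ rational. Choose an integer $R\ge1$ with $RA\pm L$ ample, and put
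$$\delta:=\frac{\beta}{6n},\qquad\eta:=\frac{\beta^n}{2\kappa^c}.$$
Let $\lambda$ be the constant of Lemma \ref{small} for $2R$ and $\eta$, and suppose that all $m_i\ge c\lambda/\delta$.

\smallskip
\noindent\emph{Claim.} Let $t\in[\beta,R]$ be rational. If $L+tA$ is ample on the general $Z_f$, then so is $L+(t-\delta)A$.
\smallskip

Put $F:=L+tA$ and $D:=F-3\delta A$. Then $2RA\pm D$ is ample on $X$. Let $V$ be a subvariety of dimension $a+c$, with $a\ge1$. For general $f$, Lemma \ref{morse} and Lemma \ref{easy}, ii) give
\begin{align*}
\vol(V_f,D)&\ge m_1\cdots m_c\bigl(\langle F^a\rangle_V-3a\delta\langle F^{a-1}A\rangle_V\bigr)\\
&\ge\tfrac12\,m_1\cdots m_c\,\langle F^a\rangle_V\ \ge\ \eta\,m_1\cdots m_c\deg V .
\end{align*}
By Theorem \ref{nef}, $D+\delta A$ is nef on the very general $Z_f$. Hence $D+2\delta A=L+(t-\delta)A$ is ample on it, and therefore on the general $Z_f$. This proves the claim.

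The class $L+RA$ is ample on $X$. Starting from $t=R$ and applying the claim finitely many times, we reach a value $t<\beta$.
\end{proof}

To remove the class $B$ we show that the strict inequalities \eqref{gamma} are automatically uniform in $V$. For $c=0$ the corresponding fact is the Nakai--Moishezon criterion for real classes, due to Campana and Peternell \cite{CP}.

\begin{lemma}\label{uniform}
If $L\in\Gamma$, then $L-tA\in\Gamma_0$ for some $t>0$.
\end{lemma}

\begin{proof}
Choose $R\ge1$ with $RA\pm L$ nef, and put $\omega(t):=(R+t)^n-R^n$. If $tA\pm(P-L)$ is nef, then Lemma \ref{easy}, i) gives, for all $V$,
\begin{equation}\label{close}
|\langle P^a\rangle_V-\langle L^a\rangle_V|\le\omega(t)\langle A^a\rangle_V .
\end{equation}
Taking $P=L-tA$, we see that it suffices to prove the following statement for $Y=X$.

\smallskip
\noindent\emph{Claim.} For every subvariety $Y\subseteq X$ there is a $\gamma>0$ such that $\langle L^a\rangle_V\ge\gamma\langle A^a\rangle_V$ for all subvarieties $V\subseteq Y$ of dimension $a+c>c$.
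\smallskip

We use induction on $\dim Y$. There is nothing to prove if $\dim Y\le c$, so let $\dim Y=e+c$ with $e\ge1$. Since $\langle L^e\rangle_Y>0$, there is a rational $\delta\in(0,1]$ with $\langle L^e\rangle_Y>e\delta\langle L^{e-1}A\rangle_Y$. Choose $t>0$ with $\omega(t)\le\delta^n/2$. Then choose a $\QQ$-divisor $P$ close to $L$ such that $P-L$ and $tA-(P-L)$ are ample and
$$\langle P^e\rangle_Y>e\delta\langle P^{e-1}A\rangle_Y .$$
By Lemma \ref{almost} we can fix the $m_i$ so that $P$ is ample on the general $Z_f$.

Put $D:=P-\delta A$. By Lemma \ref{morse}, some multiple $ND$ has a nonzero section on a very general $Y_f$. By Lemma \ref{extend} it extends to a section $\sigma$ on $\UU_Y|_{T^\circ}$, with $T^\circ\subseteq T$ open. The projection $\UU_Y\to Y$ is an open map, so the image of $\{\sigma\neq0\}$ is the complement of a proper closed subset $Y'\subset Y$.

Let $V\subseteq Y$ be a subvariety of dimension $a+c>c$ which is not contained in $Y'$. Then $\sigma$ is nonzero on a dense open subset of the variety $\UU_V$, and $\UU_V$ dominates $T$. So for general $f$ the divisor $ND$ has a nonzero section on the variety $V_f$, on which $P$ is ample. Hence $D\cdot P^{a-1}\cdot V_f\ge0$, that is,
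$$\langle P^a\rangle_V\ge\delta\langle P^{a-1}A\rangle_V .$$
The same applies to the intersections of $V$ with at most $a-1$ general members of $|A|$, since they are not contained in $Y'$ either. Combining these inequalities we get $\langle P^a\rangle_V\ge\delta^a\langle A^a\rangle_V$. By \eqref{close},
$$\langle L^a\rangle_V\ge\tfrac12\delta^n\langle A^a\rangle_V .$$
The remaining subvarieties $V$ lie in one of the finitely many components of $Y'$, to which the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{ample}$]
By Lemma \ref{uniform}, $L-tA\in\Gamma_0$ for some $t>0$. Apply Lemma \ref{almost} to this class and to $B=tA$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
i) Let $L$ be ample on some complete intersection. Then it is ample on the general $Z_f$ of the same type. Given $V$ of dimension $a+c>c$, a general $f$ gives $m_1\cdots m_c\langle L^a\rangle_V=L^a\cdot V_f>0$. Thus $\Amp_X(Z)\subseteq\Gamma$ for every $Z$.

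By Theorem \ref{ample}, any finite subset of $\Gamma$ lies in the open convex cone $\Amp_X(Z)$, for the general $Z$ of any sufficiently large type. Hence $\Gamma$ is an open convex cone. A compact subset of $\Gamma$ is therefore contained in the convex hull of a finite subset of $\Gamma$, and i) follows.

\smallskip
ii) Let $\Xi$ be the closed convex cone spanned by the classes in the statement. If $L,M\in\Gamma$, then $\langle ML^{a-1}\rangle_V>0$, because both classes are ample on a common general $Z$. So $\Xi\subseteq\Gamma^\vee$.

For the converse it suffices to show that every $M\in\Xi^\vee$ lies in the closure of $\Gamma$. If not, there is a $t>0$ such that $L:=M+tA$ lies on the boundary of $\Gamma$. Then $L\in\Gamma_0\setminus\Gamma$, so $\langle L^a\rangle_V=0$ for some $V$. Choose such a $V$ with $a$ minimal, and put
$$z:=L^{a-1}\cdot H_1\cdots H_c\cdot V\in\Xi .$$
We have $A\cdot z>0$. This is clear if $a=1$, and otherwise it follows from the minimality of $a$, applied to the intersection of $V$ with a general member of $|A|$. Since $L\cdot z=0$, we get $M\cdot z=-tA\cdot z<0$, a contradiction.

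\smallskip
iii) The open convex cones $\Amp(X)\subseteq\Gamma$ are equal if and only if no boundary point of $\Amp(X)$ lies in $\Gamma$. These boundary points are the nef and non-ample classes, and for them all the numbers in \eqref{gamma} are nonnegative. Both assertions now follow from i).

\smallskip
iv) Let $Z$ be general of type $(m,\dots,m)$, with $m$ large. Then $Z$ is smooth and $L|_Z$ is ample. Put $\mathcal F:=\Omega^p_X\otimes L^{-1}$ and $\mathcal E:=\bigoplus_i\OO_X(-mH_i)$. By Serre duality and Serre vanishing, $H^l(X,\mathcal F\otimes\bigwedge^j\mathcal E)=0$ for $l<n$ and $j\ge1$. The Koszul resolution of $\OO_Z$ then shows that
$$H^q(X,\mathcal F)\to H^q(Z,\mathcal F|_Z)$$
is injective for $q<d$. By the conormal sequence, $\mathcal F|_Z$ has a filtration with quotients $\Omega_Z^{p-j}\otimes(\bigwedge^j\mathcal E\otimes L^{-1})|_Z$, $0\le j\le p$. The second factor is a direct sum of duals of ample line bundles. So for $p+q<d$ the group $H^q$ of each quotient vanishes, by the Kodaira--Akizuki--Nakano theorem on $Z$ (\cite{L}, Theorem 4.2.3).
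\end{proof}

\begin{remarks}
i) Over $\mathbb C$, K\"uronya \cite{Ku} proved that a line bundle $L$ which is ample on a general complete intersection of $c$ very ample divisors satisfies $H^i(X,\mathcal G\otimes L^N)=0$ for every coherent sheaf $\mathcal G$, all $i>c$ and $N\gg0$. The idea of deducing vanishing on $X$ from positivity on $Z$, used in part iv), is also found there. Together with Theorem \ref{ample}, his result shows that \eqref{gamma} is a sufficient numerical condition for $c$-ampleness in the sense of Totaro \cite{T}.

\smallskip
ii) Other properties of ample classes pass from $Z$ to $\Gamma$ in the same way. The Khovanskii--Teissier inequalities on $Z$ show that $L\mapsto(L^d\cdot H_1\cdots H_c)^{1/d}$ is concave on $\Gamma$. If $X$ is smooth over $\mathbb C$ and $L\in\Gamma$, the weak and hard Lefschetz theorems for $Z$ show that multiplication by $L^{d-j}H_1\cdots H_c$ is an isomorphism $H^j(X,\RR)\to H^{2n-j}(X,\RR)$ for $j<d$.

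\smallskip
iii) Inequalities of the shape \eqref{gamma} occur in the conjectures of Lejmi and Sz\'ekelyhidi on complex Hessian-type equations (\cite{LS}, \cite{Sz}). We neither use nor prove anything about these equations. We also do not claim that $\Amp_X(Z)=\Gamma$ for the very general $Z$ of one fixed large type.
\end{remarks}

\end{document}
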